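# An exact constraint-force formula for free energy at finite time step and for nonsmooth reaction coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constraint method gives a free energy profile as the integral of a mean Lagrange multiplier plus a Fixman term. This relation is exact for continuous motion on smooth constraint surfaces. The multipliers of a simulation carry a time-step error, and we show that the error need not vanish with the step when the reaction coordinate has kinks. We derive a formula that is free of both defects. It holds at every step size, for locally Lipschitz reaction coordinates of any dimension whose gradient has full rank almost everywhere, and it contains first derivatives only. For a scalar coordinate it is valid over the whole range, including critical values. The two ends of a RATTLE step are treated as one configuration. Their partition function is the squared norm of a vector in a Hilbert space, and its logarithmic derivative is exactly the mean of a modified constraint force. The true free energy then follows from the Fixman term and three bounded averages, needed only at the end points. We also give a sampling scheme and three solvable examples.

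## 1 Introduction

The rate of an activated process is decided in regions that an ordinary simulation hardly visits. A constraint $\xi(x)=r$ on a reaction coordinate (RC) holds the system in such a region, and the force needed to maintain it measures the slope of the free energy $A(r)$.

The constrained, or blue-moon, ensemble goes back to Carter et al. [1]. Mülders et al. [2] identified the mean Lagrange multiplier $\lambda$ with the derivative of the constrained free energy. Den Otter and Briels [3] and Sprik and Ciccotti [4] supplied the metric correction. Schlitter and Klähn [5] reduced it to the form that is the central result of Schlitter's review [6],

$$
A(r)=\int^r\langle\lambda\rangle_c\,dr'-k_BT\ln\langle z^{-1/2}\rangle_c+\text{const}. \tag{1}
$$

Here $z$ is the Fixman determinant and $\langle\cdot\rangle_c$ is the constrained average. The attraction of (1) is that it needs no second derivatives of the RC. Explicit expressions for the mean force [3,4,7,8] do need them. A typical one is the conditional average of

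$$
W^T\nabla V-k_BT\,\operatorname{div}W,\qquad W=\nabla\xi\,(\nabla\xi^T\nabla\xi)^{-1}. \tag{2}
$$

In a simulation, $\lambda$ is replaced by the multipliers of SHAKE or RATTLE [9] with a step $h$. The closest earlier work is that of Lelièvre, Rousset and Stoltz [10]. They proved (1) for constrained Langevin dynamics and showed that the RATTLE multipliers give the mean force up to $O(h^2)$. They also obtained two routes without time-step error. One is a Metropolis-corrected sampler, which can be combined with (2). The other is a discrete nonequilibrium work relation, for which see also [11]. These results assume a smooth RC with $z>0$ on every level set.

Many natural RCs are not smooth. Examples are the distance to the nearest solvent molecule, the longest of several bonds, and an rms distance minimized over permutations of equivalent atoms. Restraint methods such as [12] can handle them by working with the distribution of a fluctuating RC. The constraint method in its present form cannot. Section 4 shows that both (2) and the RATTLE multipliers can be wrong by an amount of order one as $h\to0$.

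We prove that (1) can be replaced by

$$
A(r)=\int^r\frac{\langle F\rangle_h}{\langle\omega\rangle_h}\cdot dr'
-k_BT\ln\langle z^{-1/2}\rangle_c
+k_BT\ln\frac{\langle\omega\rangle_h\,a_c}{a_h}+\text{const}. \tag{3}
$$

The average $\langle\cdot\rangle_h$ runs over the two ends of one step. The weight $\omega$ is the cosine between their normal spaces, $F$ is a modified constraint force, and $a_c,a_h$ are acceptance probabilities. There is no remainder term. To our knowledge, (3) is the first equilibrium constraint-force formula that is exact at finite step, and the first that covers general Lipschitz RCs.

Several ingredients are borrowed. The freedom to choose the direction in which a force is measured is known from [7,8]. Here that direction is taken from the other end of the step. We use the Piola identity [13], the Gaussian norm of an oriented surface from shape analysis [14], and Bennett's acceptance ratio [15]. The regularity argument is a Hilbert-space version of the fact that slices of a current have bounded variation in the slicing parameter [16].

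Section 2 defines the admissible RCs and the quantities belonging to one step. Section 3 contains the derivation, and section 4 the examples.

## 2 Reaction coordinates and constrained steps

### 2.1 Reaction coordinates

We use mass-weighted Cartesian coordinates $x\in\mathbb R^n$, so that $H(x,p)=V(x)+|p|^2/2$, and write $\beta=1/k_BT$. The RC has $m<n$ components, and $d=n-m$. Its gradient $N=\nabla\xi$ is an $n\times m$ matrix, and

$$
G=N^TN,\qquad z=\det G,\qquad f=e^{-\beta V/2}.
$$

Two assumptions are made throughout.

**(a)** The RC $\xi:\mathbb R^n\to\mathbb R^m$ is locally Lipschitz, and $z>0$ almost everywhere.

**(b)** The potential is bounded below, locally Lipschitz on a connected open set $\Omega$, and $+\infty$ outside $\Omega$. The function $f$ has a weak gradient on $\mathbb R^n$, and

$$
\int (f+|\nabla f|)\,(1+|N|)^m\,dx<\infty. \tag{4}
$$

Assumption (a) allows kinks, critical points and changes in the topology of the level sets $\Sigma_r=\{\xi=r\}$. Assumption (b) allows repulsive singularities of Lennard-Jones type in a confined system.

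Let $\sigma$ be the $d$-dimensional surface (Hausdorff) measure. We need two standard facts [17, §3.2]. The first is the coarea formula

$$
\int\psi\,dx=\int dr\int_{\Sigma_r}\psi\,z^{-1/2}\,d\sigma , \tag{5}
$$

valid for nonnegative or integrable $\psi$.

The second concerns almost every $r$. For such $r$, the set $\Sigma_r$ is countably rectifiable. At $\sigma$-almost every point of it, $N$ exists, $z>0$, and the tangent space is $T_x=\ker N(x)^T$. If $Y$ is an $n\times m$ matrix with orthonormal columns and $P=1-YY^T$, the area formula for the projection $P$ reads

$$
\int_{\Sigma_r}\psi\,j_Y\,d\sigma=\int_{Y^\perp}\ \sum_{x\in\Sigma_r,\ Px=u}\psi(x)\,du,
\qquad j_Y=\frac{|\det Y^TN|}{\sqrt z}. \tag{6}
$$

By (5), we may also suppose that $\nabla V$ exists $\sigma$-almost everywhere on $\Sigma_r\cap\Omega$, and that the integrand of (4) times $z^{-1/2}$ is integrable over $\Sigma_r$. The null set of exceptional $r$ is excluded from now on.

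### 2.2 One step of the constrained dynamics

#### 2.2.1 Mechanical properties

A RATTLE step from $x\in\Sigma_r$ with momentum $p\in T_x$ ends at

$$
y=x+hp-\tfrac12h^2\nabla V(x)+h^2N(x)\mu,\qquad \xi(y)=r. \tag{7}
$$

Conversely, the end points determine the momentum and the multiplier. With $P_x$ the orthogonal projection on $T_x$,

$$
p(x,y)=P_x\Big[\frac{y-x}{h}+\frac h2\nabla V(x)\Big],\qquad
\mu(x,y)=G(x)^{-1}N(x)^T\Big[\frac{y-x}{h^2}+\frac12\nabla V(x)\Big]. \tag{8}
$$

The multiplier of the second half step is $\mu(y,x)$. The usual estimate of the constraint force [10] is $\mu(x,y)+\mu(y,x)$.

Equation (7) may have several solutions or none. A *solver* is any measurable rule $S(x,p)$ that either returns a solution $y\in\Omega$ or reports failure.

We assign to the step the leapfrog energy

$$
U(x,y)=\frac{|x-y|^2}{2h^2}+\frac{V(x)+V(y)}2 .
$$

With the $m\times m$ matrix $B=N(y)^TN(x)$, define

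$$
\omega=\frac{\det B}{\sqrt{z(x)z(y)}},\qquad
F=\frac{\operatorname{adj}(B)\,N(y)^T\nabla_xU+\operatorname{adj}(B^T)\,N(x)^T\nabla_yU}{\sqrt{z(x)z(y)}} . \tag{9}
$$

Here adj is the adjugate matrix, which equals 1 for $m=1$. Where $\omega\ne0$, comparison with (8) gives

$$
\frac F\omega=B^{-1}\Big[G(y)\mu(y,x)-\tfrac12N(y)^T\Delta\Big]+B^{-T}\Big[G(x)\mu(x,y)+\tfrac12N(x)^T\Delta\Big],
$$

with $\Delta=\nabla V(y)-\nabla V(x)$. Thus $F/\omega$ is the usual estimate with a correction formed from quantities that the step has already computed. Unlike the multipliers, $F$ also accounts for pairs with $\omega=0$.

#### 2.2.2 Statistical mechanical properties

The constrained ensemble and the ensemble of pairs have the partition functions

$$
Q_c(r)=\int_{\Sigma_r}\!\int_{T_x}e^{-\beta H}\,dp\,d\sigma(x),\qquad
\Pi(r)=\int_{\Sigma_r}\!\int_{\Sigma_r}e^{-\beta U}\,d\sigma(x)\,d\sigma(y).
$$

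Both are finite, because $f$ is bounded and $\int_{\Sigma_r}f\,d\sigma<\infty$. The corresponding averages are $\langle\cdot\rangle_c$ and $\langle\cdot\rangle_h$. The central quantity is the oriented partition function

$$
Z_h(r)=\int_{\Sigma_r}\!\int_{\Sigma_r}\omega\,e^{-\beta U}\,d\sigma\,d\sigma=\Pi(r)\,\langle\omega\rangle_h . \tag{10}
$$

Its integrand can be negative. We shall see that the integral cannot.

Finally, let $\varepsilon(x,y)=U(x,y)-H(x,p(x,y))$ and

$$
\begin{aligned}
a_c&=\big\langle \mathbf 1\{S(x,p)\text{ succeeds}\}\,\min\big(1,e^{-\beta\varepsilon(x,S(x,p))}\big)\big\rangle_c ,\\
a_h&=\big\langle |\omega|\,\mathbf 1\{S(x,p(x,y))=y\}\,\min\big(1,e^{\beta\varepsilon(x,y)}\big)\big\rangle_h .
\end{aligned} \tag{11}
$$

## 3 Theory

### 3.1 Probability and free energy

By (5), the probability density of the RC is proportional to

$$
Q(r)=\int_{\Sigma_r}e^{-\beta V}z^{-1/2}\,d\sigma=\Big(\frac{\beta}{2\pi}\Big)^{d/2}Q_c(r)\,\langle z^{-1/2}\rangle_c , \tag{12}
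$$

and $A=-k_BT\ln Q$. The next two subsections prove the following statement.

**Result.** *Assume (a) and (b), and take any $h>0$ and any solver.*

*(i) For almost every $r$ with $Q(r)>0$, one has $Z_h(r)>0$.*

*(ii) Fix a direction in $\mathbb R^m$. On almost every line with this direction, $Z_h$ agrees almost everywhere with an absolutely continuous function. Its derivative along the line is the corresponding component of*

$$
\nabla Z_h=-\beta\,\Pi\,\langle F\rangle_h . \tag{13}
$$

*(iii) Consider a segment of such a line on which this function has no zero. For almost all $r_0,r_1$ in the segment at which the solver succeeds with positive probability,*

$$
A(r_1)-A(r_0)=\int_{r_0}^{r_1}\frac{\langle F\rangle_h}{\langle\omega\rangle_h}\cdot dr
+k_BT\left[\ln\frac{\langle\omega\rangle_h\,a_c}{a_h\,\langle z^{-1/2}\rangle_c}\right]_{r_0}^{r_1}. \tag{14}
$$

*(iv) For $m=1$, the function has no zero in the entire interval $\inf_\Omega\xi<r<\sup_\Omega\xi$.*

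The words "almost every" are natural here, since under (a) the density $Q$ is itself defined only almost everywhere.

### 3.2 Constrained case

The first task is to differentiate with respect to $r$ without differentiating $N$. For a set $I$ of $m$ coordinate indices, let $N_I$ be the $m\times m$ matrix formed by those rows of $N$, and let $\nabla_I$ be the gradient in those coordinates. We claim that

$$
\int\psi\,\det N_I\;(\nabla\varphi)(\xi)\,dx=-\int\varphi(\xi)\,\operatorname{adj}(N_I)\,\nabla_I\psi\,dx \tag{15}
$$

for every $\varphi\in C_c^\infty(\mathbb R^m)$ and every $\psi$ that satisfies (4) in place of $f$.

Suppose first that $\xi$ is smooth and $\psi$ has compact support. The chain rule gives

$$
\operatorname{adj}(N_I)\,\nabla_I(\varphi\circ\xi)=\det N_I\;(\nabla\varphi)(\xi).
$$

The Piola identity [13] states that $\sum_{i\in I}\partial_i(\operatorname{adj}N_I)_{ai}=0$ for each $a$. Integration by parts therefore yields (15).

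A locally Lipschitz $\xi$ is the locally uniform limit of its mollifications, whose gradients are locally bounded and converge almost everywhere. Hence (15) persists by dominated convergence. To remove the support condition, multiply $\psi$ by cutoff functions that tend to 1 and have bounded gradients tending to 0. Condition (4) provides the dominating function.

Next we factorize the weight of a step. Let $g(s)=Ce^{-\beta|s|^2/h^2}$, with $C$ chosen so that

$$
\int_{\mathbb R^n}g(s-x)\,g(s-y)\,ds=e^{-\beta|x-y|^2/2h^2}.
$$

With $\psi_s(x)=f(x)\,g(s-x)$ this gives

$$
\int\psi_s(x)\psi_s(y)\,ds=e^{-\beta U},\qquad
\int\nabla\psi_s(x)\,\psi_s(y)\,ds=-\beta\,e^{-\beta U}\nabla_xU . \tag{16}
$$

Let $\mathcal H$ be the Hilbert space of square-integrable functions of $s\in\mathbb R^n$ with one component for each $I$. Define $\Phi(r)\in\mathcal H$ and $D(r)\in\mathcal H^m$ by

$$
\Phi_I(r;s)=\int_{\Sigma_r}\psi_s\,\det N_I\;z^{-1/2}d\sigma,\qquad
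D_I(r;s)=\int_{\Sigma_r}\operatorname{adj}(N_I)\,\nabla_I\psi_s\;z^{-1/2}d\sigma . \tag{17}
$$

Since $g$ and $\nabla g$ are square integrable, Minkowski's inequality gives

$$
\|\Phi(r)\|+\|D(r)\|\le\text{const}\int_{\Sigma_r}(f+|\nabla f|)(1+|N|)^m z^{-1/2}\,d\sigma .
$$

The right side is integrable in $r$ by (4) and (5). Moreover, (15) with $\psi=\psi_s$ and (5) give

$$
\int\Phi\,\nabla\varphi\,dr=-\int D\,\varphi\,dr .
$$

Thus $\Phi$ belongs to the Sobolev space $W^{1,1}(\mathbb R^m;\mathcal H)$ and has gradient $D$. As for scalar functions, mollification and Fubini's theorem show that $\Phi$ has a bounded, absolutely continuous representative on almost every line of a given direction. The same then holds for $\|\Phi\|^2$, whose derivative is the corresponding component of $2(\Phi,D)$.

To evaluate these two scalar products we use

$$
\sum_I\det N_I(y)\det N_I(x)=\det B,\qquad
\sum_I\det N_I(y)\,\operatorname{adj}\big(N_I(x)\big)v_I=\operatorname{adj}(B)\,N(y)^Tv . \tag{18}
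$$

The first identity is the Cauchy–Binet formula. By Cramer's rule, component $a$ of the second is the first with column $a$ of $N(x)$ replaced by the vector $v$. Inserting (16) and (18) in (17), we find

$$
\|\Phi(r)\|^2=Z_h(r),\qquad
2(\Phi,D)=-2\beta\iint\frac{\operatorname{adj}(B)N(y)^T\nabla_xU}{\sqrt{z(x)z(y)}}\,e^{-\beta U}\,d\sigma\,d\sigma . \tag{19}
$$

Exchanging $x$ and $y$ in one half of the last integral turns it into (13). This proves (ii).

Equation (19) also shows that $Z_h\ge0$. Suppose that $Z_h(r)=0$. Then each finite measure $f\det N_I\,z^{-1/2}\sigma$ on $\Sigma_r$ has zero convolution with $g$. The Fourier transform of $g$ has no zeros, so all these measures vanish. Since $\sum_I(\det N_I)^2=z$, it follows that $f=0$ almost everywhere on $\Sigma_r$, and $Q(r)=0$. This proves (i).

For $m=1$ we can exclude even isolated zeros. The continuous representative of $\Phi$ tends to zero as $r\to\infty$. Writing $\chi$ for the indicator function of $\{\xi>r\}$, we therefore have, for every $r$,

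$$
\Phi(r)=-\int_r^\infty D\,dr'=-\int\chi\,\nabla\psi_s\,dx=g*\big[\nabla(\chi f)-\chi\nabla f\big].
$$

If this vanishes, Fourier transformation gives $\nabla(\chi f)=\chi\nabla f$ in the sense of distributions. On $\Omega$ the function $1/f$ is locally Lipschitz, so the product rule applied to $\chi=(\chi f)/f$ gives $\nabla\chi=0$ there. Since $\Omega$ is connected, $\chi$ is constant almost everywhere on it. This is impossible for $\inf_\Omega\xi<r<\sup_\Omega\xi$, which proves (iv).

On any segment without zeros, $A_h=-k_BT\ln Z_h$ is absolutely continuous. By (10) and (13),

$$
A_h(r_1)-A_h(r_0)=\int_{r_0}^{r_1}\frac{\langle F\rangle_h}{\langle\omega\rangle_h}\cdot dr . \tag{20}
$$

This is the finite-step counterpart of the relation of Mülders et al. [2].

### 3.3 Correction for the unconstrained case

It remains to relate $Z_h$ to $Q_c$. Fix $x$ and apply (6), in the variable $y$, with

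$$
Y=E(x)=N(x)G(x)^{-1/2}.
$$

Then $j_Y(y)=|\omega(x,y)|$. By (8), $P_xy$ equals $hp(x,y)$ plus a vector that depends only on $x$, so $du=h^d\,dp$. For each $p$ the solver selects at most one point of the fibre. Hence, for every $\Psi\ge0$,

$$
\int_{\Sigma_r}|\omega|\,\mathbf 1\{S(x,p(x,y))=y\}\,\Psi(x,y)\,d\sigma(y)
=h^d\!\int_{T_x}\mathbf 1\{S\text{ succeeds}\}\,\Psi(x,S(x,p))\,dp .
$$

Following Bennett [15], we choose $\Psi=\min(e^{-\beta U},e^{-\beta H})$ and integrate over $x$. With the definitions (11), the result is

$$
\Pi\,a_h=h^d\,Q_c\,a_c . \tag{21}
$$

If the solver succeeds with positive probability, both sides are positive. Equations (10), (12) and (21) then give

$$
Q=\Big(\frac{\beta}{2\pi h^2}\Big)^{d/2}Z_h\,\frac{a_h\,\langle z^{-1/2}\rangle_c}{\langle\omega\rangle_h\,a_c}. \tag{22}
$$

Taking logarithms and inserting (20) yields (14). This proves (iii) and completes the derivation.

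The condition on the solver can always be met. At almost every $x\in\Sigma_r\cap\Omega$ and for small $u\in T_x$, differentiability shows that

$$
a\mapsto a-G^{-1}\big[\xi(x+u+Na)-r\big]
$$

maps the ball $|a|\le|u|$ into itself. By Brouwer's theorem, (7) has a solution for an open set of momenta.

In the classical setting the exceptional sets disappear. Suppose that $\xi$ and $V$ are $C^1$, that $z>0$, and that $\xi$ is proper over an open set of values $r$. Then $\Phi$ and $D$ are continuous there, and (14) holds along every piecewise $C^1$ path on which $\Sigma_r$ is nonempty.

If $\xi$ is also $C^2$, we recover (1) as $h\to0$. By Laplace's method, $(x,(y-x)/h)$ tends in distribution to the constrained ensemble. Taylor expansion of $\xi(x)=\xi(y)$ gives

$$
\omega\to1,\qquad\varepsilon\to0,\qquad F\to G^{-1}\big(N^T\nabla V-\xi''[p,p]\big)=\lambda .
$$

For a solver that finds the nearby root, $a_c$ and $a_h$ tend to 1, and the last term of (3) vanishes.

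### 3.4 Sampling and statistical error

The averages in (14) are well behaved. Let $K=E(y)^TE(x)$. Its singular values are at most 1, so $|\omega|=|\det K|\le1$ and $\|\operatorname{adj}K\|\le1$. In particular, the variables averaged in (11) lie in $[0,1]$. Since $B=G(y)^{1/2}KG(x)^{1/2}$, the first term of $F$ equals

$$
G(x)^{-1/2}\operatorname{adj}(K)\,E(y)^T\nabla_xU .
$$

If $\|G^{-1/2}\|\le\gamma$ on $\Sigma_r$, it follows that $z^{-1/2}\le\gamma^m$ and

$$
|F|\le\frac{2\gamma\,|x-y|}{h^2}+\frac\gamma2\big(|\nabla V(x)|+|\nabla V(y)|\big). \tag{23}
$$

Thus every variable in (14) has finite variance as soon as $\int_{\Sigma_r}f|\nabla V|^2d\sigma<\infty$.

If $N$ has Lipschitz constant $L$, then $|N(y)^T(x-y)|\le L|x-y|^2/2$. The first term of (23) can then be replaced by $\gamma^2L|x-y|^2/h^2$, which has the size of the ordinary centrifugal force.

The pair ensemble can be sampled by a variant of the projection samplers with reverse check [18]. As in that work, roots are regarded as exact. One move keeps $y$ fixed and proceeds as follows.

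1. Draw an orthonormal frame $Y$ from a law that depends only on $y$. Set $P=1-YY^T$ and $u=Px$. Draw $u'\in Y^\perp$ from a density $q(u,u')$, which may depend on $y$ and $Y$.
2. Solve $\xi(u'+Ya)=r$ by Newton's method, starting from a random value whose law depends only on $y$, $Y$ and $u'$. Call the resulting point $x'$.
3. Repeat step 2 independently with $u$ in place of $u'$. Reject the move if either solution fails or if the second one is not $x$.
4. Accept $x'$ with probability

$$
\min\left\{1,\ \frac{e^{-\beta U(x',y)}\,q(u',u)\,j_Y(x)}{e^{-\beta U(x,y)}\,q(u,u')\,j_Y(x')}\right\}.
$$

After each move, $x$ and $y$ are exchanged with probability $1/2$. The choice $Y=E(y)$, with $u'$ close to $P(2y-x-h^2\nabla V(y))$, is a SHAKE step with noise.

To check invariance, let $\rho(x)$ be the probability that step 2, applied to $Px$, returns $x$. By (6), the flux from $x$ to $x'$ has the density

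$$
\rho(x)\rho(x')\,\min\big\{e^{-\beta U(x,y)}q(u,u')j_Y(x'),\ e^{-\beta U(x',y)}q(u',u)j_Y(x)\big\}
$$

with respect to $\sigma\times\sigma$. This is symmetric in $x$ and $x'$, so the pair ensemble is invariant.

Now suppose that $\xi$ is $C^1$ near $\sigma$-almost every point of $\Sigma_r$, as it is in the examples below. Choose $Y$, $u'$ and the starting values with positive densities. Then $j_Y>0$ almost surely, and $\rho>0$ because Newton's method converges locally. The flux density is therefore positive almost everywhere on $(\Sigma_r\cap\Omega)^2$, and two moves with an exchange between them reach every set of positive probability. The chain is irreducible, so its time averages converge from almost every starting point [19].

The same move samples the constrained ensemble if $U$ is replaced by $V(x)+|x-y|^2/2h^2$. In that case $y\in\mathbb R^n$ is redrawn from its Gaussian conditional law instead of being exchanged, and $p$ is drawn from the Maxwell distribution on $T_x$.

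## 4 Applications

The following examples have $z=1$, so there is no Fixman term. The RATTLE estimate $\mu(x,y)+\mu(y,x)$ is evaluated with exactly canonical initial conditions, the nearest root of (7), and successful steps only. Its errors are therefore not sampling errors.

**Distance from a target.** Let $\xi=|x|$ in three dimensions, with $V=0$ near $\Sigma_r$. The exact mean force is $A'=-2k_BT/r$. Put $\kappa=\beta r^2/h^2$. The RATTLE estimate is $-2\big(r-\sqrt{r^2-h^2|p|^2}\big)/h^2$, with mean

$$
-\frac{2k_BT}r\Big(1+\frac1\kappa+O(\kappa^{-2})\Big).
$$

For the pair ensemble, let $t$ be the cosine of the angle between $x$ and $y$. Then $\omega=t$, $\beta U=\kappa(1-t)$ and $F=-2r(1-t)/h^2$. Integration with the measure $8\pi^2r^4dt$ gives

$$
Z_h=\frac{8\pi^2h^4}{\beta^2}\big[\kappa-1+(\kappa+1)e^{-2\kappa}\big],\qquad
-\beta\,\Pi\langle F\rangle_h=\frac{8\pi^2h^4}{\beta^2}\,\frac{2\kappa}r\big[1-(2\kappa+1)e^{-2\kappa}\big].
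$$

The second expression is the $r$-derivative of the first, and the first is positive for all $\kappa>0$. This confirms (i) and (13) at every step size, even when the thermal step length exceeds the radius.

**A coordinate with kinks.** In the plane, let $\xi=\max_j e_j\cdot x$, where $e_1,\dots,e_k$ are equally spaced unit vectors and $k\ge5$. Again take $V=0$ near $\Sigma_r$. The level set is a regular polygon with exterior angle $\alpha=2\pi/k$ and perimeter $\Lambda=2kr\tan(\alpha/2)$, so $A'=-k_BT/r$.

Expression (2) vanishes wherever it is defined, and so misses the whole mean force.

The RATTLE multipliers are nonzero only on steps that pass a corner. If a step starts at distance $s<h|p|$ before the corner, their sum is

$$
-\big[(h|p|-s)\tan\alpha+s\sin\alpha\big]/h^2 .
$$

Averaging over $s$ and $p$ gives

$$
\lim_{h\to0}\langle\mu(x,y)+\mu(y,x)\rangle_c
=-\frac{k\,k_BT}{2\Lambda}(\tan\alpha+\sin\alpha)
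=-\frac{k_BT}r\,\frac{(1+\cos\alpha)^2}{4\cos\alpha}. \tag{24}
$$

The last factor always exceeds 1. For a hexagon it is $9/8$, however small the step.

In the pair ensemble, $F=0$ when both points lie on the same side. For points at distances $s$ and $t$ on either side of a corner,

$$
F=-(s+t)\sin\alpha/h^2,\qquad |x-y|^2=s^2+t^2+2st\cos\alpha .
$$

With $\ell=h/\sqrt\beta$, polar coordinates give

$$
\int_0^\infty\!\!\int_0^\infty s\,e^{-|x-y|^2/2\ell^2}\,ds\,dt=\sqrt{\pi/2}\;\ell^3\,\frac{1-\cos\alpha}{\sin^2\alpha}.
$$

There are $k$ corners and two orderings of the pair. Up to exponentially small terms, we obtain

$$
\Pi\langle F\rangle_h=-2k\sqrt{2\pi}\,\ell\,k_BT\tan(\alpha/2).
$$

Since $Z_h=\sqrt{2\pi}\,\ell\Lambda+O(\ell^2)$, the ratio $\langle F\rangle_h/\langle\omega\rangle_h$ tends to the correct value $-k_BT/r$. At finite $h$ the remaining difference is removed exactly by the end-point term of (14).

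**Distance to the nearest solvent particle.** Take $k\ge2$ independent particles of unit mass in a three-dimensional container of configurational volume $\mathcal V$. Let the potential vanish in a ball around the origin of radius larger than $r$, and let $\xi=\min_j|x_j|$. The probability of $\xi>r$ is $(1-4\pi r^3/3\mathcal V)^k$. Hence

$$
A'(r)=-\frac{2k_BT}r+4\pi r^2\,\frac{(k-1)\,k_BT}{\mathcal V-4\pi r^3/3}. \tag{25}
$$

The second term is the force needed to open a cavity against the solvent pressure.

Expression (2) gives only the first term. The same is true of RATTLE as $h\to0$. Its constraint force acts on the nearest particle alone, so (7) has no solution when another particle enters the cavity. The successful steps therefore have the multipliers of the first example. Both established estimates thus lose the entire cavity work.

Formula (14) applies without change. Pairs in which different particles are nearest have $\omega=0$ but in general $F\ne0$. This is why (9) must be written with the adjugate rather than the inverse.

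For large systems, only the atoms that enter the RC need to be duplicated. If $V=V(x,e)$ is finite and depends on further coordinates $e$, both ends of the step share the same $e$, and all partition functions are integrated over it. The proof is unchanged when $\mathcal H$ includes the $L^2$ norm over $e$ and (4) holds with $f$ and $\nabla_xf$ measured in that norm.

## 5 Summary

The relation between constraint force and free energy has an exact counterpart for a single step of finite length. The step is weighted by the cosine between the normal spaces at its ends. The Piola identity then removes all second derivatives of the RC, and the representation of the partition function as a squared norm guarantees positivity. The resulting formula (14) reduces to (1) for smooth RCs and vanishing step. It also holds at any finite step and across kinks, where the established estimates can fail by terms of order one. For a scalar RC it holds through critical values as well.

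Exactness concerns the time step. Statistical error and the quadrature error in $r$ remain, and the step still affects efficiency. Large steps can make $\langle\omega\rangle_h$ and the acceptance probabilities small. At a kink, small steps increase the variance, since in the polygon example $F$ is of order $1/h$ on a fraction of order $h$ of the pairs. No simulations are reported here, and the best step for molecular systems remains to be determined.
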